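\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observations}[theorem]{Observations}
\newtheorem*{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Fraisse}{Fra\"\i{}ss\'e\xspace}
\newcommand{\injto}{\hookrightarrow}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\struc}[1]{\mathbf{#1}}
\newcommand{\class}[1]{\mathscr{#1}}
\newcommand{\cochain}[1]{\overleftarrow{\mathrm{#1}}}
\newcommand{\Lim}{\operatorname{Lim}}
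\newcommand{\AP}{\ensuremath{\operatorname{AP}}\xspace}
\newcommand{\AEP}{\ensuremath{\operatorname{AEP}}\xspace}
\newcommand{\HAP}{\ensuremath{\operatorname{HAP}}\xspace}

\title[Homogeneous ultrametric structures by back-and-forth]{Homogeneous
Ultrametric Structures by Back-and-Forth:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kubi\'s, Pech, and Pech on the existence
and uniqueness of universal homogeneous ultrametric structures. One
back-and-forth argument, carried out on inverse sequences of finitely generated
structures, yields universality, homogeneity, and uniqueness together. Their
theorem also asserts that the amalgamated extension property is necessary for
existence. We show by an example that this assertion is false, and that it
becomes true when homogeneity is required for balls as well as for points.
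\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An inverse sequence of countable structures can be looked at in two ways. Its
branches form a complete ultrametric space, which is usually uncountable. Its
nodes form a countable tree, and countable objects are within reach of the
back-and-forth method. In this note we work with the nodes.

Kubi\'s, Pech, and Pech~\cite{KPP} associate with every age $\class{C}$ a class
$\pi\sigma\class{C}$ of ultrametric structures, and ask when it has a universal
homogeneous member. Their answer involves the amalgamation property (\AP) and the
amalgamated extension property (\AEP). Their main theorem
\cite[Theorem~3.8]{KPP} consists of four assertions:
\begin{enumerate}[label=(\Alph*)]
\item if $\class{C}$ has the \AP and the \AEP, then $\pi\sigma\class{C}$ has a
universal homogeneous member;
\item such a member is always unique up to metric isomorphism;
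\item if such a member exists, then $\class{C}$ has the \AP;
\item if such a member exists, then $\class{C}$ has the \AEP.
\end{enumerate}
We prove (A), (B), and (C) in full generality, and (A) with a stronger
conclusion. \emph{Assertion} (D) \emph{is false}, so the theorem cannot be proved
exactly as stated. Finite complete graphs with a unary predicate are a
counterexample (Example~\ref{counter}). To repair the equivalence, we let partial
isomorphisms prescribe the images of balls as well as of points, and call the
resulting notion \emph{strong homogeneity}.

\begin{intthm}
An age $\class{C}$ has the \AP and the \AEP if and only if $\pi\sigma\class{C}$
has a universal, strongly homogeneous member. For every age $\class{C}$, any two
universal homogeneous members of $\pi\sigma\class{C}$ are metrically isomorphic.
\end{intthm}

We also show that (D) holds as stated for relational ages that are closed under
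disjoint unions.

In \cite{KPP} an automorphism of the limit is assembled from automorphisms of the
levels, one level after another. So the bonding maps have to lift automorphisms,
a property called skew-homogeneity there. It is obtained by comparing \Fraisse
limits in two comma categories. Universality and uniqueness then need separate
arguments. We instead build an automorphism on all levels at once, adding one
branch at a time. The partial maps that occur have finitely generated levels, and
extending them only requires lifting finitely generated structures along the
bonding maps. Thus skew-homogeneity, comma categories, abstract \Fraisse theory,
and completions are not needed. The proof rests on Lemmas~\ref{backforth}
and~\ref{lifting} and quotes no result from the literature.

Several ingredients are borrowed. The plan of iterating a universal homomorphism
is that of \cite{KPP}, where it is traced back to \cite{BKK17}.
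Lemma~\ref{lifting} is known in substance from work on universal homogeneous
homomorphisms \cite{Kub15,PecPec18,KPP}. We prove it directly by \Fraisse's chain
construction \cite{Fra53}, see also \cite[Section~7.1]{Hod93}.
Section~\ref{cochains} is the part that we need of an equivalence of categories
from \cite{KPP}. A back-and-forth argument on points is used in \cite{KPP} for
uniqueness, and trees of balls of pure ultrametric spaces are treated as \Fraisse
limits in \cite{BKKM}. What we add is the use of one back-and-forth argument for
all three properties, the counterexample, and the corrected converse. We know of
no earlier proof of (A)--(C) other than the one in \cite{KPP}.

\begin{center}
***
\end{center}

We fix a signature, which may contain operation symbols and relation symbols.
Homomorphisms preserve operations and relations. Embeddings are injective
homomorphisms that also reflect relations. We write $\struc{A}\le\struc{B}$ for
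substructures and $\langle X\rangle$ for the substructure generated by $X$.

Throughout, $\class{C}$ is an \emph{age}: the class of all finitely generated
structures that embed into some fixed countable structure. So $\class{C}$ has
countably many isomorphism types, and its members are countable. The class
$\sigma\class{C}$ consists of the unions of $\omega$-chains in $\class{C}$. These
are the countable structures all of whose finitely generated substructures lie in
$\class{C}$. As in \cite{KPP}, the possibly empty structure
$\struc{O}\coloneqq\langle\emptyset\rangle$ counts as finitely generated. Up to a
unique isomorphism it is the same in all members of $\sigma\class{C}$. Its
elements are values of closed terms, so its inclusion into a member of
$\sigma\class{C}$ is its only homomorphism to that member.

\section{Cochains and their limits}\label{cochains}

In this section we recall the structures studied in \cite{KPP} and express them
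in terms of inverse sequences.

\subsection{From cochains to ultrametric structures}

A \emph{cochain} $\cochain{A}$ is a sequence
\[
\struc{A}_0\xleftarrow{\;p\;}\struc{A}_1\xleftarrow{\;p\;}\struc{A}_2
\xleftarrow{\;p\;}\cdots
\]
of members of $\sigma\class{C}$ and homomorphisms. All bonding maps are denoted by
$p$. The $\struc{A}_n$ are the \emph{levels}, and their elements are the
\emph{nodes}. An \emph{embedding} $e\colon\cochain{A}\injto\cochain{B}$ is a
family of embeddings $e_n\colon\struc{A}_n\injto\struc{B}_n$ with
$pe_{n+1}=e_np$. If these are inclusions, then $\cochain{A}$ is a
\emph{subcochain} of $\cochain{B}$, written $\cochain{A}\le\cochain{B}$.

A \emph{branch} is a sequence $a=(a_n)_{n<\omega}$ with $a_n\in A_n$ and
$p(a_{n+1})=a_n$. A cochain is \emph{pruned} if its bonding maps are surjective,
or equivalently if every node lies on a branch. It is \emph{small} if every level
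is finitely generated.

The ultrametric structure $\Lim\cochain{A}$ is the set of branches, with
coordinatewise operations, with a metric $\delta$, and with a real-valued
predicate for each relation symbol $\varrho$:
\[
\delta(a,b)\coloneqq 2^{-\min\{n\,\mid\,a_n\ne b_n\}},\qquad
\varrho(\bar a)\coloneqq
2^{-\min\{n\,\mid\,\bar a_n\notin\varrho^{\struc{A}_n}\}}.
\]
Here $\bar a$ is a tuple of branches, and the value is $0$ if the set in the
exponent is empty. Since the bonding maps are homomorphisms, these values are
determined by the equivalences
\begin{equation}\label{key}
\delta(a,b)<2^{-n}\iff a_n=b_n,\qquad
\varrho(\bar a)<2^{-n}\iff\bar a_n\in\varrho^{\struc{A}_n}.
\end{equation}

A \emph{metric embedding} is an isometric map that preserves the operations and
the values of the predicates. A bijective one is a \emph{metric isomorphism}. The
class $\pi\sigma\class{C}$ consists of all structures metrically isomorphic to
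some $\Lim\cochain{A}$. A \emph{metric substructure} is a topologically closed
subset that is closed under the operations. It is \emph{pro-finitely generated} if
for each $n$ its quotient by the congruence $\delta(a,b)<2^{-n}$ is finitely
generated.

\subsection{From ultrametric structures back to cochains}

\begin{observations}\label{dictionary}\leavevmode
\begin{enumerate}
\item\label{d1} Every member of $\pi\sigma\class{C}$ is metrically isomorphic to
the limit of a pruned cochain.
\item\label{d2} If $\cochain{A}$ is pruned, then the metric embeddings
$\Lim\cochain{A}\to\Lim\cochain{B}$ are exactly the maps
$a\mapsto(e_n(a_n))_{n<\omega}$ with $e\colon\cochain{A}\injto\cochain{B}$, and $e$
is unique. Hence metric isomorphisms between limits of pruned cochains correspond
to isomorphisms of these cochains.
\item\label{d3} The pro-finitely generated metric substructures of
$\Lim\cochain{U}$ are exactly the limits of the small pruned subcochains of
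$\cochain{U}$.
\end{enumerate}
\end{observations}

\begin{proof}
\textbf{about \ref{d1}:} The nodes that lie on a branch form a pruned subcochain
with the same limit.

\textbf{about \ref{d2}:} By \eqref{key}, every $e$ induces a metric embedding.
Given a metric embedding $f$, we are forced to put $e_n(a_n)\coloneqq f(a)_n$ for
all branches $a$. By \eqref{key}, $e_n$ is well defined and injective, and it
preserves and reflects relations. It preserves the operations because $f$ does,
and $pe_{n+1}=e_np$ because $f(a)$ is a branch.

\textbf{about \ref{d3}:} The limit of a subcochain is a metric substructure.
Conversely, for a metric substructure $M$, the sets
$A_n\coloneqq\{a_n\mid a\in M\}$ form a pruned subcochain $\cochain{A}$. By
\eqref{key}, $M$ is dense in $\Lim\cochain{A}$, hence equal to it, and its $n$-th
quotient is $\struc{A}_n$.
\end{proof}

\section{Homogeneity and injectivity}

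We now state the main result and prove the two lemmas on which it rests.

\subsection{Two notions of homogeneity}

Following \cite{KPP}, a member of $\pi\sigma\class{C}$ is \emph{universal} if all
members of $\pi\sigma\class{C}$ metrically embed into it. It is \emph{homogeneous}
if all metric isomorphisms between its pro-finitely generated metric substructures
extend to metric automorphisms.

Let $\class{S}$ be the class of small cochains, and let $\class{P}$ be the class
of small pruned cochains.

\begin{definition}
Let $\class{K}$ be $\class{S}$ or $\class{P}$. A pruned cochain $\cochain{U}$ is
\begin{itemize}
\item \emph{universal} if every pruned cochain embeds into it;
\item \emph{$\class{K}$-homogeneous} if every isomorphism between subcochains of
$\cochain{U}$ that belong to $\class{K}$ extends to an automorphism of
$\cochain{U}$;
\item \emph{$\class{K}$-injective} if, whenever $\cochain{A}\le\cochain{B}$ both
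belong to $\class{K}$, every embedding $\cochain{A}\injto\cochain{U}$ extends to
an embedding $\cochain{B}\injto\cochain{U}$.
\end{itemize}
\end{definition}

By Observations~\ref{dictionary}, the limit of a pruned cochain $\cochain{U}$ is
universal if and only if $\cochain{U}$ is universal. It is homogeneous if and only
if $\cochain{U}$ is $\class{P}$-homogeneous. We call it \emph{strongly
homogeneous} if $\cochain{U}$ is $\class{S}$-homogeneous. By
\ref{dictionary}(\ref{d2}) this depends only on the limit, and it implies
homogeneity. The nodes of level $n$ are the open balls of radius $2^{-n}$. So
strong homogeneity allows us to prescribe the image of a ball without prescribing
the image of any point in it.

\begin{definition}
The age $\class{C}$ has the \AP if for all $\struc{A}\le\struc{B}_1,\struc{B}_2$
in $\class{C}$ there are $\struc{D}\in\class{C}$ and embeddings
$g_i\colon\struc{B}_i\injto\struc{D}$ that agree on $A$.

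It has the \AEP if, given also $\struc{T}\in\class{C}$ and homomorphisms
$h_i\colon\struc{B}_i\to\struc{T}$ that agree on $A$, one can find such
$\struc{D},g_1,g_2$ together with an extension $\struc{T}'\in\class{C}$ of
$\struc{T}$ and a homomorphism $h\colon\struc{D}\to\struc{T}'$ satisfying
$hg_i=h_i$ for $i=1,2$.
\end{definition}

\begin{theorem}\label{mainthm}
Let $\class{C}$ be an age.
\begin{enumerate}
\item\label{m1} $\class{C}$ has the \AP and the \AEP if and only if
$\pi\sigma\class{C}$ has a universal, strongly homogeneous member.
\item\label{m2} Any two universal homogeneous members of $\pi\sigma\class{C}$ are
metrically isomorphic.
\item\label{m3} If $\pi\sigma\class{C}$ has a universal homogeneous member, then
$\class{C}$ has the \AP. If in addition the signature is relational and
$\class{C}$ is closed under disjoint unions, then $\class{C}$ has the \AEP.
\end{enumerate}
\end{theorem}

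\subsection{Back-and-forth with small cochains}

\begin{lemma}\label{backforth}
Let $\class{K}$ be $\class{S}$ or $\class{P}$. Every $\class{K}$-injective cochain
is universal and $\class{K}$-homogeneous, and any two of them are isomorphic.
Conversely, every universal $\class{P}$-homogeneous cochain is
$\class{P}$-injective.
\end{lemma}

\begin{proof}
Let $\cochain{U}$ be $\class{K}$-injective, let $\cochain{X}$ be pruned, and let
$e\colon\cochain{A}\injto\cochain{U}$, where $\cochain{A}\le\cochain{X}$ belongs to
$\class{K}$. Given a node of $\cochain{X}$, choose a branch $x$ through it and put
\[
\struc{B}_n\coloneqq\langle A_n\cup\{x_n\}\rangle\qquad(n<\omega).
\]
Since $p(B_{n+1})=\langle p(A_{n+1})\cup\{x_n\}\rangle$, this is a small
subcochain of $\cochain{X}$, and it is pruned if $\cochain{A}$ is. So
$\cochain{B}\in\class{K}$, and $e$ extends to $\cochain{B}$.

There are only countably many nodes. Repeating this step and taking the union, we
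extend $e$ to an embedding $\cochain{X}\injto\cochain{U}$. If $\cochain{X}$ is
$\class{K}$-injective too, we apply the step alternately to the current map and to
its inverse, and so extend $e$ to an isomorphism $\cochain{X}\to\cochain{U}$.
Taking for $\cochain{A}$ the constant cochain with value $\struc{O}$ gives
universality and uniqueness. Taking $\cochain{X}=\cochain{U}$ gives
$\class{K}$-homogeneity.

For the converse, let $\cochain{A}\le\cochain{B}$ belong to $\class{P}$ and let
$e\colon\cochain{A}\injto\cochain{U}$. Universality gives
$f\colon\cochain{B}\injto\cochain{U}$, and $\class{P}$-homogeneity gives an
automorphism $\varphi$ such that $\varphi f$ extends $e$.
\end{proof}

\subsection{Homomorphisms with the lifting property}

A \emph{lifting problem} for a homomorphism $p\colon\struc{U}\to\struc{V}$ is a
commuting square
\[
\begin{tikzcd}[sep=large]
\struc{A}\ar[r,hook,"e"]\ar[d,hook,"\le"'] & \struc{U}\ar[d,"p"]\\
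\struc{B}\ar[r,"h"']\ar[ur,hook,dashed,"f"] & \struc{V}
\end{tikzcd}
\]
with $\struc{A}\le\struc{B}$ in $\class{C}$, an embedding $e$, and a homomorphism
$h$. A \emph{solution} is an embedding $f$ that extends $e$ and satisfies $pf=h$.
We say that $p$ has the \emph{lifting property} if all its lifting problems have
solutions. Let $\struc{1}$ be the one-element structure in which all relations
hold. Every structure has exactly one homomorphism to $\struc{1}$.

\begin{lemma}\label{lifting}
Suppose that $\class{C}$ has the \AP and the \AEP, and that
$\struc{V}\in\sigma\class{C}$ or $\struc{V}=\struc{1}$. Then there are
$\struc{U}\in\sigma\class{C}$ and $p\colon\struc{U}\to\struc{V}$ with the lifting
property.
\end{lemma}

\begin{proof}
Let $\struc{X}\in\class{C}$ and $q\colon\struc{X}\to\struc{V}$. We claim that any
one lifting problem $(\struc{A},\struc{B},e,h)$ for $q$ has a solution for some
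extension $q'\colon\struc{X}'\to\struc{V}$ of $q$ with
$\struc{X}\le\struc{X}'\in\class{C}$. For $\struc{V}=\struc{1}$ this is the \AP.
Otherwise apply the \AEP to $q$ and $h$, viewed as maps into
$\struc{T}\coloneqq\langle q(X)\cup h(B)\rangle\le\struc{V}$. We obtain
$\struc{D}\ge\struc{X}$ in $\class{C}$, an embedding
$f\colon\struc{B}\injto\struc{D}$ extending $e$, and a homomorphism
$r\colon\struc{D}\to\struc{T}'\ge\struc{T}$ extending $q$ with $rf=h$. Then $r$
maps $\struc{X}'\coloneqq\langle X\cup f(B)\rangle$ into $\struc{T}$, so
$q'\coloneqq r\restr X'$ proves the claim.

Up to isomorphism, each such $q$ has only countably many lifting problems. Indeed,
there are countably many choices for $\struc{B}$, and $\struc{A}$, $e$, $h$ are
determined by finitely many elements of countable sets. So, starting from
$\struc{O}\to\struc{V}$, we can use the claim to build an increasing chain of maps
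$q_k\colon\struc{X}_k\to\struc{V}$, with $\struc{X}_k\in\class{C}$, in which every
lifting problem for every $q_k$ is solved at some later stage. Let
$p\colon\struc{U}\to\struc{V}$ be its union. In any lifting problem for $p$, the
finitely generated image of $e$ lies in some $\struc{X}_k$. Hence the problem has a
solution.
\end{proof}

\section{Proof of the main result}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of existence in Theorem~\ref{mainthm}(\ref{m1})]
Suppose that $\class{C}$ has the \AP and the \AEP. Put
$\struc{U}_{-1}\coloneqq\struc{1}$, and use Lemma~\ref{lifting} to choose
successively $p\colon\struc{U}_n\to\struc{U}_{n-1}$ with the lifting property, for
$n<\omega$. The cochain $\cochain{U}=(\struc{U}_n)_{n<\omega}$ is pruned: to find a
preimage of $v\in U_n$, lift the inclusion of $\langle v\rangle$ into
$\struc{U}_n$, with $\struc{A}=\struc{O}$.

We show that $\cochain{U}$ is $\class{S}$-injective. Let
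$\cochain{A}\le\cochain{B}$ be small and let $e\colon\cochain{A}\injto\cochain{U}$.
The lifting property of $\struc{U}_0\to\struc{1}$ extends $e_0$ to
$f_0\colon\struc{B}_0\injto\struc{U}_0$. Suppose that $f_n$ extends $e_n$. On
$A_{n+1}$ the homomorphism $f_np\colon\struc{B}_{n+1}\to\struc{U}_n$ equals
$e_np=pe_{n+1}$. So the lifting property extends $e_{n+1}$ to
$f_{n+1}\colon\struc{B}_{n+1}\injto\struc{U}_{n+1}$ with $pf_{n+1}=f_np$. Thus $e$
extends to $\cochain{B}$.

By Lemma~\ref{backforth}, $\Lim\cochain{U}$ is universal and strongly homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(\ref{m2})]
The two structures are limits of universal $\class{P}$-homogeneous pruned
cochains. By Lemma~\ref{backforth} these are $\class{P}$-injective, hence
isomorphic.
\end{proof}

\subsection{The converse implications}

Let $\cochain{U}$ be pruned, universal, and $\class{P}$-homogeneous. By
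Lemma~\ref{backforth} it is $\class{P}$-injective. Let
$\struc{A}\le\struc{B}_1,\struc{B}_2$ be in $\class{C}$. When we deal with the
\AEP, let also $h_i\colon\struc{B}_i\to\struc{T}\in\class{C}$ agree on $A$. By
universality, applied to a constant cochain, we may assume
$\struc{T}\le\struc{U}_0$. It then suffices to find
\begin{equation}\label{goal}
g_i\colon\struc{B}_i\injto\struc{U}_1\quad\text{with}\quad pg_i=h_i
\quad\text{and}\quad g_1\restr A=g_2\restr A.
\end{equation}
Indeed, $p$ then maps $\struc{D}\coloneqq\langle g_1(B_1)\cup g_2(B_2)\rangle$
into $\struc{T}$, as the \AEP requires. Unlabelled bonding maps below are
identities or inclusions.

\begin{proof}[Proof of Theorem~\ref{mainthm}(\ref{m3})]
Embed the constant cochain with value $\struc{A}$ into $\cochain{U}$, and extend
this embedding to the constant cochains with values $\struc{B}_1$ and
$\struc{B}_2$. The two images in $\struc{U}_0$ generate an amalgam. This proves
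the \AP.

If $\class{C}$ is relational and closed under disjoint unions, replace $\struc{A}$,
$\struc{B}_i$, $h_i$ by $\struc{A}\sqcup\struc{T}$, $\struc{B}_i\sqcup\struc{T}$,
$h_i\sqcup 1_{\struc{T}}$. So we may assume that $h_i(A)=T$. Then
\[
\bigl(\struc{T}\xleftarrow{h_1}\struc{A}\leftarrow\struc{A}\leftarrow\cdots\bigr)
\;\le\;
\bigl(\struc{T}\xleftarrow{h_i}\struc{B}_i\leftarrow\struc{B}_i\leftarrow\cdots\bigr)
\]
all belong to $\class{P}$. Embed the first cochain into $\cochain{U}$, identify
$\struc{T}$ with its image, and extend the embedding to the other two. The
components at level $1$ satisfy \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{mainthm}(\ref{m1})]
Now $\cochain{U}$ is $\class{S}$-homogeneous, and the \AP has just been proved.
For $i=1,2$ embed the pruned cochain
\[
h_i(\struc{B}_i)\xleftarrow{h_i}\struc{B}_i\leftarrow\struc{B}_i\leftarrow\cdots
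\]
into $\cochain{U}$. Apply $\class{S}$-homogeneity to the small subcochain
$h_i(\struc{B}_i)\leftarrow\struc{O}\leftarrow\struc{O}\leftarrow\cdots$ of
$\cochain{U}$ and its image. After composing with the resulting automorphism, the
component at level $0$ is the inclusion. So the component
$g_i\colon\struc{B}_i\injto\struc{U}_1$ satisfies $pg_i=h_i$.

As $h_1$ and $h_2$ agree on $A$, the maps $1_{\struc{T}}$ and $g_2g_1^{-1}$ give an
isomorphism between the small subcochains
\[
\struc{T}\xleftarrow{\;p\;}g_i(\struc{A})\leftarrow\struc{O}\leftarrow\struc{O}
\leftarrow\cdots\qquad(i=1,2).
\]
Extend it to an automorphism $\varphi$ of $\cochain{U}$. Then $\varphi_1g_1$ agrees
with $g_2$ on $A$, and $p\varphi_1g_1=\varphi_0h_1=h_1$. So $\varphi_1g_1$ and
$g_2$ satisfy \eqref{goal}.
\end{proof}

\section{A counterexample and concluding remarks}

We first show that ``strongly'' cannot be omitted from
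Theorem~\ref{mainthm}(\ref{m1}). This refutes assertion (D).

\begin{example}\label{counter}
Let $\class{C}$ consist of all finite structures $(X,E,P)$ in which $E$ is the
relation $\ne$ and $P$ is any subset of $X$. This is an age with the \AP. The
homomorphisms between members of $\sigma\class{C}$ are the injections that map $P$
into $P$.

\emph{The \AEP fails.} Take $A=\{a\}$, $B_1=\{a,b\}$, and $B_2=T=\{a,c\}$, where
only $c$ is in $P$. Let $h_2$ be the identity, and let $h_1$ fix $a$ and send $b$
to $c$. In any amalgam $g_1(b)\notin P$ and $g_2(c)\in P$, so $g_1(b)\ne g_2(c)$.
But $h$ would have to send both to $c$, and homomorphisms are injective.

\emph{A universal homogeneous structure exists.} In a pruned cochain all bonding
maps are bijections. Hence a member of $\pi\sigma\class{C}$ is a countable set in
which distinct points have distance $1$. The predicate $E$ is $1$ on the diagonal
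and $0$ elsewhere. The predicate $P$ is a colouring of the points by the countable
set $\{2^{-m}\mid m\le\omega\}$, where $2^{-\omega}=0$. Metric embeddings are the
colour-preserving injections, and pro-finitely generated means finite. Now let
\[
U_n\coloneqq\omega\times(\omega+1),\qquad
P^{\struc{U}_n}\coloneqq\{(j,m)\mid m>n\},
\]
with identities as bonding maps. In $\Lim\cochain{U}$ the point $(j,m)$ has colour
$2^{-m}$, so each colour occurs infinitely often. Therefore every countable
coloured set embeds, and every finite colour-preserving partial bijection extends
to a colour-preserving permutation. Thus $\Lim\cochain{U}$ is universal and
homogeneous.
\end{example}

\begin{remark}
The gap in \cite[Section~4.1]{KPP} is in the last diagram of that section.
Surjective homomorphisms are amalgamated first. The general case is then reduced
to this one by passing to images and using the \AP three times. In the notation
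used there, the two resulting embeddings of $\struc{A}_0$ into $\struc{D}_0$ agree
on the image $\widetilde{\struc{A}}_0$, but they need not agree on all of
$\struc{A}_0$. In Example~\ref{counter} these two structures are $\{a\}$ and
$\{a,c\}$.
\end{remark}

The same construction also gives the second theorem of \cite{KPP}. The age
$\class{C}$ has the \HAP if, for all $\struc{A}\le\struc{B}$ and $\struc{T}$ in
$\class{C}$, every homomorphism $\struc{A}\to\struc{T}$ extends to a homomorphism
from $\struc{B}$ to some $\struc{T}'\ge\struc{T}$ in $\class{C}$. The
\emph{underlying structure} of an ultrametric structure has as its relations the
zero sets of the predicates.

\begin{proposition}[{\cite[Theorem~3.10]{KPP}}]
Let $\class{C}$ be an age in a finite relational signature with the \AP, the \AEP,
and the \HAP. Let $\struc{W}$ be the underlying structure of the universal
homogeneous member of $\pi\sigma\class{C}$. Then each isomorphism $\alpha$ between
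finite substructures of $\struc{W}$ extends to an automorphism of $\struc{W}$ that,
for some $l>0$, preserves all distances below $2^{-l}$.
\end{proposition}

\begin{proof}
Take $\cochain{U}$ from the proof of existence. We show by induction that each
$\struc{U}_n\to\struc{1}$ has the lifting property. For $n=0$ this holds by
construction. Given $\struc{A}\le\struc{B}$ in $\class{C}$ and
$e\colon\struc{A}\injto\struc{U}_{n+1}$, the \HAP extends $pe$ to
$h\colon\struc{B}\to\struc{T}'$ with $pe(\struc{A})\le\struc{T}'\in\class{C}$. By
induction we may assume $\struc{T}'\le\struc{U}_n$. Lifting $h$ along $p$ extends
$e$ to $\struc{B}$. Consequently the proof of existence applies to every tail
$\struc{U}_l\leftarrow\struc{U}_{l+1}\leftarrow\cdots$, and each tail is
$\class{S}$-homogeneous.

The domain and range of $\alpha$ satisfy only finitely many inequalities and
negated relations, and each is witnessed on all sufficiently high levels. Choose
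$l>0$ such that both embed into $\struc{U}_n$ under the projection, for all
$n\ge l$. Then $\alpha$ induces an isomorphism between small subcochains of the
$l$-th tail, which extends to an automorphism of this tail. The limit of the tail
also has underlying structure $\struc{W}$, so we get an automorphism of
$\struc{W}$ extending $\alpha$. It preserves and reflects the equalities $a_n=b_n$
for $n\ge l$, and hence preserves the distances below $2^{-l}$.
\end{proof}

By Theorem~\ref{mainthm}, a universal homogeneous member of $\pi\sigma\class{C}$ is
strongly homogeneous exactly when $\class{C}$ has the \AEP. Existence with the
original notion of homogeneity implies the \AP, and it is strictly weaker than the
\AP and the \AEP together. We leave open how to characterize it for arbitrary
ages.

\end{document}
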